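\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathcal N}
\def\eps{\varepsilon}

\begin{document}

\title{\textbf{Combustion fronts in shear flows:\\ Non-monotonicity of the speed and a sharp threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} The minimal speed of KPP fronts in a mean-zero shear flow increases with the amplitude of the flow. We prove that this property fails for \emph{every} ignition nonlinearity. For a suitable smooth shear flow, the speed oscillates any prescribed number of times between values close to the laminar speed and values close to the speed of a planar flame preheated to the ignition temperature. The ratio of these two speeds can be arbitrarily large. In the other direction, we prove that in every shear flow the speed increases once it exceeds $2\sqrt{\sup f'}$, and that it stays within this distance of a linear function of the amplitude. The constant is optimal when the reaction is concave above the ignition temperature. In Section \ref{positive}, the counterexample is carried over to nonlinearities without ignition temperature.

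\section{Introduction}

The simplest model of a premixed flame in a fluid at rest is
\begin{equation}\label{hom}
u_t=\Delta u+f(u)\quad\hbox{in }\R^N,
\end{equation}
where $u\in[0,1]$ is a normalized temperature. The reaction $f$ vanishes below an ignition temperature $\theta\in(0,1)$ and at $1$, and is positive in between. A standard example is $f(u)=(u-\theta)_+(1-u)$. Equation (\ref{hom}) has a planar front $u=U_0(x-c_0t)$ connecting $1$ to $0$. Its speed $c_0>0$ is unique and is called the \emph{laminar speed}.

When the fluid moves in parallel layers, the equation becomes
\begin{equation}\label{eq}
u_t+A\,\alpha(y)\,u_x=\Delta u+f(u),\qquad (x,y)\in\R\times\R^{N-1},
\end{equation}
where the profile $\alpha$ is periodic with zero average and $A\geq0$ is the amplitude of the flow. Fronts for this model were constructed by Berestycki, Larrouturou and Lions \cite{BLL} and by Berestycki and Nirenberg \cite{BN}. Their speed $c(A)$ has since been studied in many works; see the survey \cite{B}. This paper deals with the following question.
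\begin{center}
\emph{Does a stronger shear flow always give a faster front?}
\end{center}
For KPP nonlinearities the answer is yes \cite{B}. The proof uses a formula for the speed in terms of linear eigenvalue problems, which is not available for combustion nonlinearities. As far as we know, the question for the latter has remained open.

We show that the answer is no for every ignition nonlinearity, and we locate the range of speeds in which a decrease can occur. Section \ref{framework} contains the setting and the earlier results. Our results are stated in Sections \ref{moderate} and \ref{large} and proved in Section \ref{proofs}. Section \ref{positive} gives an application to positive nonlinearities.

\section{The shear flow framework}\label{framework}

\subsection{Travelling fronts in shear flows}

Let $N\geq2$. Throughout the paper,
\begin{equation}\label{calpha}
\alpha\in C^\infty(\R^{N-1})\ \hbox{ is periodic in each variable and has zero average.}
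\end{equation}
The function $f$ is Lipschitz continuous on $[0,1]$ and nonincreasing near $1$. It is extended by $0$ outside $[0,1]$. We say that $f$ is of \emph{ignition type} if
\begin{equation}\label{ign}
\exists\,\theta\in(0,1),\qquad f=0\hbox{ on }[0,\theta]\cup\{1\},\qquad f>0\hbox{ on }(\theta,1).
\end{equation}
We say that it is of \emph{positive type}, and we then set $\theta=0$, if
\begin{equation}\label{pos}
f\in C^2([0,1]),\qquad f(0)=f(1)=0,\qquad f>0\hbox{ on }(0,1).
\end{equation}
The KPP nonlinearities are those of positive type with $f(u)\leq f'(0)u$. In all cases we put
\begin{equation}\label{ell}
\ell=\sup_{0\leq u<v\leq1}\frac{f(v)-f(u)}{v-u}>0 .
\end{equation}

\begin{defin}
A travelling front with speed $c$ is a solution $u=U(x-ct,y)$ of (\ref{eq}) such that $0<U<1$, $U$ is periodic in $y$, and $U(-\infty,y)=1$, $U(+\infty,y)=0$ uniformly in $y$.
\end{defin}

Thus $U$ solves $\N_c[U]=0$, where
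\begin{equation}\label{N}
\N_c[v]:=\Delta v+\big(c-A\alpha(y)\big)v_x+f(v).
\end{equation}

\subsection{Some known results on the speed of propagation}

The existence part of the next theorem is due to \cite{BLL,BN} in cylinders and to \cite{X,BH} in the periodic setting. The spreading part goes back to Weinberger \cite{W}; the form given here, for both types of nonlinearities, is in \cite[Section 2]{AG}.

\begin{thm}[\cite{AG,BH,W,X}]\label{known}
Assume (\ref{calpha}) and let $A\geq0$.

a) There is $c(A)>0$ such that a travelling front with speed $c$ exists if and only if $c=c(A)$ in case (\ref{ign}), and if and only if $c\geq c(A)$ in case (\ref{pos}). The fronts satisfy $U_x<0$.

b) Let $u$ solve (\ref{eq}) with an initial datum $u_0\geq0$ which vanishes for large $x$ and satisfies $\sup u_0<1$ and $\liminf_{x\to-\infty}u_0>\theta$, uniformly in $y$. Then, as $t\to+\infty$,
$$\inf_{x\leq ct}u\to1\quad\hbox{if }c<c(A),\qquad\quad\sup_{x\geq ct}u\to0\quad\hbox{if }c>c(A).$$
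\end{thm}

Let us review the dependence on $A$ when $\alpha\not\equiv0$. In the KPP case, $c(A)$ is increasing and $c(A)/A$ is decreasing \cite{B}. Nadin \cite{N} extended the first property to time-periodic shear flows and to all directions of propagation. By contrast, the KPP speed in a shear flow need not be monotone in the diffusion \cite{E}.

For ignition nonlinearities, the known results concern bounds and asymptotics. Kiselev and Ryzhik \cite{KR} obtained lower bounds which are linear in $A$. Variational bounds and small amplitude expansions are given in \cite{HPS}. Hamel and Zlato\v s \cite{HZ} proved that $c(A)/A$ has a limit as $A\to+\infty$, and this limit is positive by the linear lower bounds. The bistable analogue is studied in \cite{DZZ}. Simulations with sinusoidal profiles showed no significant qualitative difference between KPP and ignition reactions \cite{V}.

We also need planar fronts which enter a preheated medium. Let $f$ be of ignition type. For $0\leq b<\theta$, let $c_b$ be the unique speed for which
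\begin{equation}\label{ode}
U''+cU'+f(U)=0
\end{equation}
has a decreasing solution with $U(-\infty)=1$ and $U(+\infty)=b$. For $b=\theta$ there is a half-line of such speeds, and we call $c_\theta$ the smallest one. We put
$$S=\Big(2\int_0^1f\Big)^{1/2}.$$

Let us recall the phase plane analysis of (\ref{ode}); see \cite{AW}. For $c>0$, let $-p(c)$ be the slope with which the decreasing solution issued from $(U,U')=(1,0)$ reaches $\theta$, with $p(c)=0$ if it never does. The function $p$ is continuous and nonincreasing, $p\leq S$, and $p(c)>0$ exactly when $c<c_\theta$. The solution issued from $(m,0)$ reaches $\theta$ with a slope which tends to $-p(c)$ as $m\to1$. Since $U'+cU$ is constant below $\theta$, the speed $c_b$ is the root of $p(c)=c(\theta-b)$. This gives two facts.
\begin{itemize}
\item[(F1)] The map $b\mapsto c_b$ is increasing and $c_b\to c_\theta$ as $b\to\theta$. In particular $c_0<c_\theta$. Moreover, $c_0\leq S/\theta$.
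\item[(F2)] If $0<c<c_b$ and $m<1$ is close enough to $1$, the solution of (\ref{ode}) with $U(0)=m$ and $U'(0)=0$ decreases until it reaches the value $b$ at a finite point.
\end{itemize}
If $f$ is concave on $[\theta,1]$, then $\ell=f'(\theta^+)$ and the KPP formula gives $c_\theta=2\sqrt\ell$.

\section{The speed within moderate amplitudes}\label{moderate}

Our main result is that the monotonicity known in the KPP case holds for no ignition nonlinearity.

\begin{thm}\label{main}
Let $N\geq2$ and let $f$ be any nonlinearity of ignition type. For every $\eps>0$ and every integer $n\geq1$, there exist a profile $\alpha$ satisfying (\ref{calpha}) and amplitudes
$$0<A_1<B_1<A_2<B_2<\dots<A_n<B_n$$
such that
\begin{equation}\label{osc}
c(A_j)>c_\theta-\eps\quad\hbox{and}\quad c(B_j)<c_0+\eps\qquad\hbox{for }j=1,\dots,n.
\end{equation}
The profile can be taken to be a trigonometric polynomial in one variable, and the ratios $B_j/A_j$ can be taken arbitrarily large.
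\end{thm}

Since $c_0<c_\theta$, the map $A\mapsto c(A)$ is not monotone when $\eps$ is small.

\begin{remark}
{\rm The loss of speed can be arbitrarily large in ratio. For $f(u)=(u-\theta)_+(1-u)$, one has $c_\theta=2\sqrt{1-\theta}$ and $S^2=(1-\theta)^3/3$. By (F1),
$$\frac{c_\theta}{c_0}\geq\frac{2\sqrt3\,\theta}{1-\theta}\longrightarrow+\infty\quad\hbox{as }\theta\to1.$$}
\end{remark}

\begin{remark}
{\rm The mechanism is the following. The profile contains a wide plateau, which drifts very slowly backwards and is bordered by two thin forward jets. The jets collect heat behind the flame and carry it ahead. They are cooled by nearby backward layers, so that they preheat the plateau almost to $\theta$ but cannot ignite it. For a long range of amplitudes the drift of the plateau is negligible, and the flame runs along it at a speed close to $c_\theta$. At much larger amplitudes the drift wins. The front is then led by a large, almost motionless part of the fluid, at a speed close to $c_0$.

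Plateaus of the profile are known to matter for quenching \cite{CKR} and for the limit of $c(A)/A$ \cite{HZ}. Here we use their effect on the part of the speed which stays bounded as $A$ grows.}
\end{remark}

\section{Variations of the speed within large amplitudes}\label{large}

The oscillations in Theorem \ref{main} take place at speeds of order one. The next estimate shows that this is unavoidable. Its constant depends neither on the profile nor on the dimension.

\begin{thm}\label{lip}
Assume (\ref{calpha}) and let $f$ be of ignition or positive type. Then
\begin{equation}\label{lipeq}
\forall A,B>0,\qquad\left|\frac{c(A)}{A}-\frac{c(B)}{B}\right|\leq2\sqrt\ell\,\left|\frac1A-\frac1B\right|.
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Under the assumptions of Theorem \ref{lip}:

a) If $c(A_0)\geq2\sqrt\ell$ for some $A_0>0$, then $c$ is nondecreasing on $[A_0,+\infty)$. It is increasing there if $c(A_0)>2\sqrt\ell$.

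b) The limit $\gamma=\lim_{A\to+\infty}c(A)/A$ satisfies
\begin{equation}\label{rate}
\forall A>0,\qquad|c(A)-\gamma A|\leq2\sqrt\ell .
\end{equation}
If $\alpha\not\equiv0$, so that $\gamma>0$, then $c$ is increasing on $(4\sqrt\ell/\gamma,+\infty)$.

c) Let $f$ be of ignition type and concave on $[\theta,1]$. Then $2\sqrt\ell$ cannot be replaced by a smaller constant, independent of $\alpha$, in a), in (\ref{lipeq}) or in (\ref{rate}).
\end{cor}

Part b) gives the convergence theorem of \cite{HZ} with an explicit rate. For a concave KPP nonlinearity one has $c(A)\geq c(0)=2\sqrt\ell$, and part a) contains the known monotonicity. For ignition nonlinearities one has $c(0)<2\sqrt\ell$, which leaves room for Theorem \ref{main}.

\section{Proofs of the announced results}\label{proofs}

\subsection{A comparison lemma}

Subsolutions are understood in the viscosity sense. A $C^{1,1}$ function with $\N_c[v]\geq0$ almost everywhere in an open set is a subsolution there.

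\begin{lem}\label{comp}
Assume (\ref{calpha}), let $f$ be of ignition or positive type, and fix $A\geq0$.

a) Let $\underline u\not\equiv0$ be a continuous subsolution of $\N_c$ in $\R^N$ which vanishes for large $x$, with $0\leq\underline u\leq m<1$. Then $c(A)\geq c$.

b) Let $G>0$ be of class $C^2$ and periodic in $y$. Assume that $\liminf_{x\to-\infty}G\geq1$ and $\lim_{x\to+\infty}G=0$ uniformly in $y$, and that $\N_c[G]\leq0$ on $\{G\leq1\}$. Then $c(A)\leq c$.

c) If $\alpha$ is replaced by another profile $\tilde\alpha$ satisfying (\ref{calpha}) with the same periods, then $c(A)$ changes by at most $A\|\alpha-\tilde\alpha\|_\infty$.
\end{lem}

\noindent\textbf{Proof.} In case a), choose $u_0\geq\underline u$ as in Theorem \ref{known} b). The comparison principle gives $u(t,x+ct,y)\geq\underline u(x,y)$, which excludes $c>c(A)$.

In case b), the function $\min(1,G)(x-ct,y)$ is a supersolution of (\ref{eq}). At $t=0$ it lies above some datum $u_0$ as in Theorem \ref{known} b). This excludes $c<c(A)$.

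For c), let $U$ be a front of speed $c(A)$ for $\alpha$. Since $U_x<0$, it satisfies the assumptions of b) for $\tilde\alpha$ with the speed $c(A)+A\|\alpha-\tilde\alpha\|_\infty$. One then exchanges the two profiles.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

It is enough to treat $N=2$, since a profile depending on one variable gives the same speed in every dimension. We construct a smooth profile. The inequalities (\ref{osc}) are strict, so by Lemma \ref{comp} c) they also hold for a trigonometric polynomial of zero average close to it. The proof has five steps.

\medskip
\noindent\underline{Step 1: choice of the constants and of the jets.} By (F1), we can fix $b\in(0,\theta)$ and speeds $c_1,c_2$ with
$$\max(0,c_\theta-\eps)<c_1<c_2<c_b .$$
Put $\eta_0=(c_2-c_1)/2$. Fix $b'\in(b,\theta)$ and then $d>0$ with $b'<Sd<\theta$. Fix $h>0$ and $S_+>S$ such that
$$\theta_1:=S_+(d+3h)<\theta .$$
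We introduce three functions of one variable.

\emph{The function $\Phi$.} Choose $m\in(\theta,1)$ so close to $1$ that (F2) applies with $c=c_2$ and $2\int_0^mf>(b'/d)^2$. Let $\Phi(s)=m$ for $s\leq0$. For $s\geq0$, let $\Phi$ solve (\ref{ode}) with $c=c_2$, $\Phi(0)=m$ and $\Phi'(0)=0$. It reaches $b$ at some $s_2>0$. On $(-\infty,s_2]$ it is $C^{1,1}$, and
\begin{equation}\label{Phi}
\Phi'\leq0,\qquad\Phi''+c_2\Phi'+f(\Phi)\geq0\quad\hbox{a.e.}
\end{equation}

\emph{The function $\Psi$.} Choose $\delta\in(0,f(m))$ so small that $\int_u^m(f-\delta)>0$ for all $u\in[0,m)$ and
$$S_-:=\Big(2\int_0^m(f-\delta)\Big)^{1/2}>\frac{b'}d .$$
Let $\Psi(s)=m$ for $s\leq0$. For $s\geq0$, let $\Psi''+f(\Psi)=\delta$ with $\Psi(0)=m$ and $\Psi'(0)=0$. Since $\Psi'^2=2\int_\Psi^m(f-\delta)$, this function decreases and reaches $0$ at some $s_1>0$, with $|\Psi'|\geq S_-$ where $0\leq\Psi\leq\theta$. On $(-\infty,s_1]$ it is $C^{1,1}$, and
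\begin{equation}\label{Psi}
\Psi'\leq0,\qquad\Psi''+f(\Psi)\geq\delta\ \hbox{ a.e.},\qquad\Psi(s_1-r)\geq\min(\theta,S_-r)\ \hbox{ for }r\geq0.
\end{equation}

\emph{The function $\Theta$.} Let $0<4\delta'<S_+^2-S^2$, and solve $\Theta''+f(\Theta)=-\delta'$ with $\Theta(0)=0$ and $\Theta'(0)=S_+$. As long as $\Theta\leq2$, one has $\Theta'^2\geq S_+^2-S^2-4\delta'>0$. Hence $\Theta$ reaches $2$ at some $s_3>0$. We continue it beyond $s_3$ as a $C^2$ function with $\Theta'>0$ and $\Theta''<0$. Then
\begin{equation}\label{Theta}
\Theta'>0,\qquad\Theta''+f(\Theta)<0,\qquad\Theta(s)\leq S_+s\qquad\hbox{on }[0,+\infty).
\end{equation}

Now fix $R>\max(s_1,\,s_3+1,\,1/\eta_0)$, and put
$$W=R+s_2,\qquad Y=W+d .$$
Since $S_-d>b'$, the concave function $\min\big(1,S_-(Y-|y|)/b'\big)$ has its corners in $\{W<|y|<Y\}$. Rounding them off, we get a smooth even concave function $\rho$ on $[-Y,Y]$ which is affine near $\pm Y$, positive in $(-Y,Y)$, and satisfies
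\begin{equation}\label{rho}
\rho=1\hbox{ on }[-W,W],\qquad0\leq b'\rho(y)\leq\min\big(b',S_-(Y-|y|)\big).
\end{equation}
The jets are defined by $\beta=-\rho''/\rho$ in $(-Y,Y)$ and $\beta=0$ elsewhere. The function $\beta$ is smooth, nonnegative and compactly supported in $\{W<|y|<Y\}$.

\medskip
\noindent\underline{Step 2: a fast subsolution.} \emph{There is $A_*>0$ such that $c(A)\geq c_1$ whenever $A$ and $\alpha$ satisfy}
\begin{equation}\label{low}
A\alpha\geq A_*\beta-\eta_0\quad\hbox{on }[-Y,Y].
\end{equation}

Choose $\tau>0$ and $\delta_1>0$ with $b'e^{-2\tau}-\delta_1Y^2\geq b$. Let $\kappa$ be smooth and nondecreasing, with $\kappa=0$ on $(-\infty,0]$ and $\kappa=Y-R$ on $[\tau,+\infty)$. For a large number $A_*\geq W/\tau$, to be fixed below, put
$$r(x,y)=\sqrt{(x-\tau A_*)_+^2+y^2},$$
and define
$$\begin{array}{ll}
v_1=\Psi\big(s_1+|y|+\kappa(x/A_*)-Y\big)&\hbox{in }D_1=\{x<\tau A_*,\ |y|+\kappa(x/A_*)<Y\},\vspace{4pt}\\
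v_2=\Phi\big(r(x,y)-R\big)&\hbox{in }D_2=\{r<W\},\vspace{4pt}\\
v_3=b'e^{-x/A_*}\rho(y)-\delta_1(Y^2-y^2)&\hbox{in }D_3=\{x>0,\ |y|<Y\}.
\end{array}$$
These functions describe the burning plateau, the tip of the flame and the preheating, respectively. Since $R>s_1$, the function $v_1$ is constant near $\{y=0\}$. Likewise $v_2$ is constant near $\{r=0\}$. Thus each $v_i$ is $C^{1,1}$ in $D_i$.

Each $v_i$ is nonincreasing in $x$, and each $D_i$ lies in $\{|y|<Y\}$. Put $\hat c=c_1+\eta_0$. By (\ref{low}),
$$\N_{c_1}[v_i]\geq\Delta v_i+(\hat c-A_*\beta)\,\partial_xv_i+f(v_i)=:E_i .$$
Let us check that $E_i\geq0$ almost everywhere. First, by (\ref{Psi}) and $-\beta\kappa'\Psi'\geq0$,
$$E_1=\Psi''\Big(1+\frac{\kappa'^2}{A_*^2}\Big)+\Psi'\Big(\frac{\kappa''}{A_*^2}+\frac{\hat c\,\kappa'}{A_*}-\beta\kappa'\Big)+f(\Psi)\geq\delta-\frac C{A_*},$$
where $C$ does not depend on $A_*\geq1$. Next, $\beta=0$ in $D_2$. Where $\Phi'\neq0$, one has $r\geq R$, $|\nabla r|=1$, $\Delta r\leq1/R\leq\eta_0$ and $0\leq r_x\leq1$. Since $\hat c+\eta_0=c_2$, (\ref{Phi}) gives
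$$E_2\geq\Phi''+c_2\Phi'+f(\Phi)\geq0 .$$
Finally, $\rho''+\beta\rho=0$ gives
$$E_3=b'e^{-x/A_*}\rho\,\Big(\frac1{A_*^2}-\frac{\hat c}{A_*}\Big)+2\delta_1\geq2\delta_1-\frac{\hat c}{A_*}.$$
We fix $A_*$ so large that $E_1\geq0$ and $E_3\geq0$.

For $z\in\R^2$, let $\underline u(z)$ be the maximum of $0$ and of the numbers $v_i(z)$ for which $z\in D_i$. We claim that $v_i\leq\underline u$ on $\partial D_i$ for each $i$.
\begin{itemize}
\item On $\partial D_1$, either $v_1=0$, or $x=\tau A_*$ and $|y|\leq R$. In the second case $v_2=m\geq v_1$.
\item On $\partial D_2$ one has $v_2=b$. If $x\leq0$, then $|y|=W$ and $v_1=\Psi(s_1-d)>b$ by (\ref{Psi}). If $x>0$, then $|y|\leq W$ and $x\leq\tau A_*+W\leq2\tau A_*$. Hence $v_3\geq b'e^{-2\tau}-\delta_1Y^2\geq b$.
\item On $\partial D_3$, either $|y|=Y$ and $v_3=0$, or $x=0$ and $|y|<Y$. In the second case, (\ref{rho}) and (\ref{Psi}) give $v_3\leq\min\big(\theta,S_-(Y-|y|)\big)\leq v_1$.
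\end{itemize}
It follows that $\underline u$ is continuous. At every point it is touched from below by $0$ or by some $v_i$, which is a subsolution near that point. So $\underline u$ is a subsolution of $\N_{c_1}$.

Clearly $0\leq\underline u\leq m$ and $\underline u\not\equiv0$. By (\ref{rho}), $v_3\leq(Y-|y|)(S_-e^{-x/A_*}-\delta_1Y)$, so $\underline u$ vanishes for large $x$. Lemma \ref{comp} a) gives $c(A)\geq c_1$.

\medskip
\noindent\underline{Step 3: a stationary supersolution near the plateau.} Put
$$\eta=\eta_0/A_*,\qquad I=[-Y-2h,\,Y+2h].$$
We construct a $C^2$ function $Z(\xi,y)>0$ on $\R\times I$ and a number $\xi_0>0$ such that $Z_\xi\leq0$ and
\begin{equation}\label{Z}
\left\{\begin{array}{l}
Z_{yy}+(\eta-\beta)Z_\xi+f(Z)<0\quad\hbox{on }\R\times I,\vspace{3pt}\\
Z\geq2\quad\hbox{for }\xi\leq-\xi_0,\vspace{3pt}\\
Z=\varphi(y)\quad\hbox{for }\xi\geq0,\quad\hbox{where }0<\varphi<\theta\hbox{ and }\varphi''<0\hbox{ on }I.
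\end{array}\right.
\end{equation}

Let $H$ be smooth, even and concave, with $H(y)=Y+3h-|y|$ for $|y|\geq1$ and $H''(0)<0$. For $0\leq k\leq s_3$, put
$$V_k(y)=\Theta\big(H(y)+k\big)>0,\qquad y\in I.$$
Then $V_k''=\Theta''H'^2+\Theta'H''<0$. For $|y|\leq1$ one has $H\geq s_3$, so $f(V_k)=0$. For $|y|\geq1$ one has $V_k''=\Theta''$. Hence, by (\ref{Theta}),
\begin{equation}\label{V}
V_k''+f(V_k)<0\hbox{ on }I,\qquad V_{s_3}\geq2\hbox{ on }I,\qquad V_0\leq\theta_1\hbox{ for }|y|\geq W.
\end{equation}
Let $T$ be smooth and concave on $[0,+\infty)$, with $T'>0$, $T<\theta$, and $T(v)=v$ for $v\leq\theta_1$. Put $\varphi=T(V_0)$. Then $0<\varphi<\theta$, $\varphi''<0$ and $\varphi\leq V_0$. Moreover, $\varphi=V_0$ on the support of $\beta$.

Let $g$ be smooth, with $g=1$ on $(-\infty,-1]$, $g=0$ on $[0,+\infty)$ and $g'<0$ on $(-1,0)$. Put
$$P(\sigma,y)=\varphi(y)+g(\sigma)\big(V_0(y)-\varphi(y)\big).$$
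Then $P_\sigma\leq0$, $\beta P_\sigma=0$ and $P_{yy}<0$. Consider the compact set
$$\Sigma=\{(\sigma,y)\in[-1,0]\times I:\ P_{yy}+f(P)\geq0\}.$$
On $\Sigma$ one has $f(P)>0$, hence $P>\theta>\varphi$. This forces $g(\sigma)>0$ and $V_0>\varphi$. Also $g(\sigma)<1$ on $\Sigma$, by (\ref{V}). Therefore $P_\sigma<0$ on $\Sigma$. By compactness, for $\tau'>0$ small enough,
$$P_{yy}+f(P)+\frac{\eta}{\tau'}P_\sigma<0\quad\hbox{on }\Sigma.$$
Outside $\Sigma$ the same inequality holds because $P_\sigma\leq0$. We define $Z(\xi,y)=P(\xi/\tau',y)$ for $\xi\geq-\tau'$.

For $\xi\leq-\tau'$ we define $Z=V_{k(\xi)}$. Here $k$ is smooth and nonincreasing, $k=0$ near $-\tau'$, and $k=s_3$ for $\xi\leq-\xi_0$. The first inequality in (\ref{V}) is uniform in $k\in[0,s_3]$, and $|Z_\xi|\leq S_+|k'|$. So (\ref{Z}) holds if $\xi_0$ is large and $|k'|$ is small enough.

For $B>0$ and $\lambda\geq0$, put
$$G_{B,\lambda}(x,y)=e^{-\lambda x}Z(x/B,y).$$
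Then $\partial_xG_{B,\lambda}\leq-\lambda G_{B,\lambda}$, and $G_{B,\lambda}\geq2$ for $x\leq-B\xi_0$. We claim that \emph{there is $B_*>A_*$, as large as we wish, such that for every $B\geq B_*$ and all sufficiently small $\lambda>0$, depending on $B$,}
\begin{equation}\label{GB}
\Delta G_{B,\lambda}+B(\eta-\beta)\,\partial_xG_{B,\lambda}+f(G_{B,\lambda})<0\quad\hbox{on }[-B\xi_0,+\infty)\times I.
\end{equation}
For $\lambda=0$, the left side equals $B^{-2}Z_{\xi\xi}+Z_{yy}+(\eta-\beta)Z_\xi+f(Z)$. By (\ref{Z}), it is negative on the compact set $[-B\xi_0,0]\times I$ for all large $B$. For fixed $B$, it stays negative there when $\lambda$ is small. For $x\geq0$ one has $G_{B,\lambda}<\theta$, and the left side of (\ref{GB}) equals
$$e^{-\lambda x}\Big(\varphi''+\big(\lambda^2+\lambda B(\beta-\eta)\big)\varphi\Big).$$
This is negative for small $\lambda$, which proves the claim.

\medskip
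\noindent\underline{Step 4: an almost laminar supersolution.} Put $\nu=\eps/4$, and let $U_0$ be the planar front of speed $c_0$. For $0<\lambda<c_0$ and $\zeta>0$, put $F_\lambda(x)=U_0(x)+\zeta e^{-\lambda x}$. Then
$$F_\lambda''+(c_0+\nu)F_\lambda'+f(F_\lambda)=\nu U_0'-\zeta\lambda(c_0+\nu-\lambda)e^{-\lambda x}+f(F_\lambda)-f(U_0).$$
Choose $X_0>0$ such that $U_0(X_0)\leq\theta/2$ and $f$ is nonincreasing on $[U_0(-X_0),+\infty)$. If $\zeta\leq\theta/2$, then $f(F_\lambda)\leq f(U_0)$ for $|x|\geq X_0$. On $[-X_0,X_0]$, the difference $f(F_\lambda)-f(U_0)$ is $O(\zeta)$, while $U_0'$ is bounded above by a negative constant. So we can fix $\zeta$ small enough that
\begin{equation}\label{F}
F_\lambda'<0,\qquad F_\lambda''+(c_0+\nu)F_\lambda'+f(F_\lambda)\leq0\quad\hbox{on }\R.
\end{equation}

\medskip
\noindent\underline{Step 5: construction of the profile.} Choose $K>\max\big(B_*/A_*,\ B_*\nu^{-1}\max\beta\big)$, and put
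$$A_j=A_*K^j,\qquad B_j=B_*K^j,\qquad j=1,\dots,n.$$
These amplitudes are ordered as required, and $B_j/A_j=B_*/A_*$ is as large as we wish.

One period of $\alpha$ consists of $n$ consecutive blocks $\{|y-y_i|\leq Y+3h\}$, followed by an additional interval $J$. Let $M>\eta$ be a large constant, to be fixed below. On the $i$-th block we choose $\alpha$ smooth, vanishing near the endpoints, and such that
\begin{equation}\label{block}
\left\{\begin{array}{ll}
\alpha=K^{-i}\big(\beta(y-y_i)-\eta\big)&\hbox{for }|y-y_i|\leq Y,\vspace{3pt}\\
\alpha\leq-K^{-i}\eta&\hbox{for }Y\leq|y-y_i|\leq Y+h,\vspace{3pt}\\
\alpha=-M&\hbox{for }Y+h\leq|y-y_i|\leq Y+2h,\vspace{3pt}\\
\alpha\leq0&\hbox{for }Y+2h\leq|y-y_i|\leq Y+3h.
\end{array}\right.
\end{equation}
For large $M$, the integral of $\alpha$ over the blocks is negative. On $J$, we take $\alpha$ smooth and compactly supported in the interior, with $0\leq\alpha\leq\nu/B_n$. We choose $J$ long enough that the average of $\alpha$ can be made zero.

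At the amplitude $A_j$, one has $A_j\alpha=A_*\beta(y-y_j)-\eta_0$ for $|y-y_j|\leq Y$. By Step 2 and a translation in $y$,
$$c(A_j)\geq c_1>c_\theta-\eps .$$

Consider now the amplitude $A=B_j$, and put $\bar c=c_0+2\nu$. Fix $\lambda\in(0,c_0)$ so small that (\ref{GB}) holds for all the numbers $B=B_*K^{j-i}$ with $1\leq i\leq j$. Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $[-Y-h,Y+h]$ and compactly supported in the interior of $I$. On the blocks $i\leq j$, define
$$G(x,y)=\chi(y-y_i)\,G_{B_*K^{j-i},\lambda}(x,y-y_i)+\big(1-\chi(y-y_i)\big)F_\lambda(x).$$
On the rest of the period, put $G=F_\lambda$. Then extend $G$ periodically in $y$.

The function $G$ is positive and of class $C^2$. Recall that $U_0$ is a multiple of $e^{-c_0x}$ for large $x$, and that $\lambda<c_0$. Hence there are constants $X$ and $C$ such that $G>1$ for $x\leq-X$, and
\begin{equation}\label{bounds}
G+|\Delta G|+f(G)\leq Ce^{-\lambda x},\qquad G_x\leq-\frac{e^{-\lambda x}}C\qquad\hbox{for }x\geq-X.
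\end{equation}
These constants depend neither on $M$ nor on $J$. We check that $\N_{\bar c}[G]\leq0$ on $\{G\leq1\}$, using $G_x<0$ in each case.
\begin{itemize}
\item Let $|y-y_i|<Y+h$ for some $i\leq j$, and put $B=B_*K^{j-i}$. By (\ref{block}), $\bar c-B_j\alpha\geq B(\eta-\beta(y-y_i))$. The inequality follows from (\ref{GB}).
\item Let $Y+h\leq|y-y_i|\leq Y+2h$ for some $i\leq j$. Then $\bar c-B_j\alpha\geq B_jM$. By (\ref{bounds}),
$$\N_{\bar c}[G]\leq e^{-\lambda x}\Big(C-\frac{B_jM}C\Big)\leq0$$
if $M$ is large enough.
\item At all other points, $G=F_\lambda$ and $B_j\alpha\leq\nu$. Indeed, on a block $i>j$ one has $B_j\alpha\leq B_*K^{-1}\max\beta\leq\nu$. On $J$ the bound holds by construction, and on the remaining parts of the blocks $i\leq j$ one has $\alpha\leq0$. The inequality follows from (\ref{F}).
\end{itemize}
We fix one $M$ which works for all $j=1,\dots,n$, and then we fix $J$. Lemma \ref{comp} b) gives $c(B_j)\leq\bar c<c_0+\eps$. This proves Theorem \ref{main}.\hfill$\Box$

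\subsection{Proofs of Theorem \ref{lip} and Corollary \ref{cor}}

\textbf{Proof of Theorem \ref{lip}.} We rescale $x$ so that the amplitude becomes a diffusion factor, as in \cite{HZ}, and we double this variable. The doubling is the device used to compare parabolic equations with different diffusions; see for instance \cite{JK}.

Let $A\neq B$, and put $a=1/A$ and $a'=1/B$. Fix a continuous nonincreasing function $v_0(x)$, equal to $(1+\theta)/2$ for $x\leq-1$ and to $0$ for $x\geq0$. Let $v$ solve
$$v_t+\alpha(y)v_x=a^2v_{xx}+\Delta_yv+f(v),\qquad v(0,x,y)=v_0(x).$$
Let $w$ solve the same problem with $a'$ in place of $a$. The function $v(t,x/A,y)$ solves (\ref{eq}). By Theorem \ref{known} b), $v$ spreads with the speed $c(A)/A$, and likewise $w$ spreads with the speed $c(B)/B$.

Put $D(t,x,x',y)=v(t,x,y)-w(t,x',y)$, and consider the degenerate parabolic operator
$$\mathcal P=\partial_t+\alpha(y)(\partial_x+\partial_{x'})-(a\,\partial_x+a'\partial_{x'})^2-\Delta_y .$$
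Since $D_{xx'}=0$, one has $\mathcal PD=f(v)-f(w)$. Thus $\mathcal PD\leq\ell D$ wherever $D>0$. Let
$$\mu=\frac{\sqrt\ell}{|a-a'|},\qquad E=e^{2\ell t-\mu(x-x')}.$$
The flow acts in the same way on $x$ and $x'$, so
$$\mathcal PE=\big(2\ell-\mu^2(a-a')^2\big)E=\ell E.$$
At $t=0$, one has $D\leq0$ if $x\geq x'$, and $D\leq1\leq E$ if $x<x'$.

For $C$ large, $Q=e^{Ct}(1+x^2+x'^2)$ satisfies $\mathcal PQ>\ell Q$. Let $\sigma>0$, and suppose that $D-E-\sigma Q$ is not always negative. Since $D$ is bounded and periodic in $y$, there is a first time $t>0$ at which this function vanishes at some point. There, $\mathcal P(D-E-\sigma Q)\geq0$. On the other hand $D=E+\sigma Q>0$ at that point, so
$$\mathcal P(D-E-\sigma Q)<\ell(D-E-\sigma Q)=0.$$
This is a contradiction. Letting $\sigma\to0$ gives $D\leq E$, that is,
$$v(t,x,y)\leq w(t,x',y)+\exp\Big(-\mu\big(x-x'-2\sqrt\ell\,|a-a'|\,t\big)\Big).$$
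Take $x'=(c(B)/B+\sigma)t$ and $x=x'+(2\sqrt\ell\,|a-a'|+\sigma)t$ with $\sigma>0$. The right side tends to $0$ as $t\to+\infty$. Therefore
$$\frac{c(A)}A\leq\frac{c(B)}B+2\sqrt\ell\,|a-a'|+2\sigma .$$
We let $\sigma\to0$ and then exchange $A$ and $B$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor}.} For $0<A<B$, (\ref{lipeq}) gives
$$c(B)-c(A)\geq\Big(\frac BA-1\Big)\big(c(A)-2\sqrt\ell\,\big),$$
and a) follows.

By (\ref{lipeq}), $c(A)/A$ satisfies the Cauchy criterion as $A\to+\infty$. Letting $B\to+\infty$ in (\ref{lipeq}) gives (\ref{rate}). When $\alpha\not\equiv0$, one has $\gamma>0$ by \cite{KR,HZ}. Then $c(A)>2\sqrt\ell$ for $A>4\sqrt\ell/\gamma$, and a) applies. This proves b).

In case c), one has $c_\theta=2\sqrt\ell$. Theorem \ref{main} gives profiles for which the speed falls from a value above $2\sqrt\ell-\eps$, so the threshold in a) is optimal. For these profiles, (\ref{rate}) at $B_1$ gives $\gamma\leq(c_0+\eps+2\sqrt\ell)/B_1$. Hence
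$$c(A_1)-\gamma A_1\geq2\sqrt\ell-\eps-\frac{A_1}{B_1}\big(c_0+\eps+2\sqrt\ell\,\big).$$
The right side can be made arbitrarily close to $2\sqrt\ell$. So the constant in (\ref{rate}) is optimal. The constant in (\ref{lipeq}) is then optimal too, since (\ref{lipeq}) implies (\ref{rate}) with the same constant.\hfill$\Box$

\section{Application to positive nonlinearities}\label{positive}

The failure of monotonicity does not require an ignition temperature. It also occurs for minimal speeds when the state $0$ is linearly unstable.

\begin{thm}\label{zfk}
Let $f\in C^2([0,1])$ be of ignition type, with the associated speeds $c_0$ and $c_\theta$. Given $\eps>0$ and $n\geq1$, there exist a profile $\alpha$ satisfying (\ref{calpha}) and amplitudes $0<A_1<B_1<\dots<A_n<B_n$ with the following property. For all sufficiently small $\omega>0$, the minimal speeds for
$$f_\omega(u)=f(u)+\omega\,u(1-u)$$
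satisfy (\ref{osc}).
\end{thm}

\noindent\textbf{Proof.} The function $f_\omega$ is of positive type and $f_\omega'(0)=\omega>0$. Take the smooth profile and the amplitudes of Step 5 above. Since $f_\omega\geq f$, the function $\underline u$ of Step 2 is still a subsolution. So the minimal speed at $A_j$ is at least $c_1$.

At the amplitude $B_j$, (\ref{bounds}) gives $G\leq-C^2G_x$ on $\{G\leq1\}$. On this set,
$$\Delta G+(\bar c+\nu-B_j\alpha)G_x+f_\omega(G)\leq\nu G_x+\omega G\leq0$$
as soon as $\omega C^2\leq\nu$. By Lemma \ref{comp} b), the minimal speed at $B_j$ is at most $c_0+3\nu<c_0+\eps$.\hfill$\Box$

\section{Open problems}

For an ignition nonlinearity $f$, let $c^\sharp(f)$ be the supremum of the speeds from which a decrease is possible. More precisely, it is the supremum of $c(A)$ over all profiles and all $0<A<B$ with $c(B)<c(A)$. Our results give
$$c_\theta\leq c^\sharp(f)\leq2\sqrt\ell ,$$
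and the two bounds agree when $f$ is concave on $[\theta,1]$. We do not know the value of $c^\sharp(f)$ in general.

Our profiles involve several widely separated scales. It would be useful to find conditions on $\alpha$ under which the speed is monotone for all amplitudes. We do not know whether this holds for $\alpha(y)=\sin y$.

Finally, the preheating of a wide plateau uses the fact that all temperatures below $\theta$ are steady states. This is false for bistable nonlinearities. We do not know whether every bistable nonlinearity admits a counterexample.

\section{Conclusions}

Our first aim was to decide whether the speed of a combustion front increases with the amplitude of a shear flow. Theorem \ref{main} shows that this fails for every ignition nonlinearity, and that a stronger flow can remove almost all of the speed-up produced by a weaker one. Theorem \ref{zfk} gives the same conclusion for a class of positive nonlinearities.

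Our second aim was to find what remains of the KPP picture. By Theorem \ref{lip}, in every shear flow the speed increases above the level $2\sqrt\ell$ and differs from $\gamma A$ by at most $2\sqrt\ell$. For reactions which are concave above the ignition temperature, this level is the exact threshold for monotonicity.

\end{document}
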